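\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Torus bundles over closed surfaces]{Classification of torus bundles over closed surfaces without orientability assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all $T^2$-bundles over all closed surfaces up to bundle isomorphism. Kasuya and Noda did this when both the bundle and the base are orientable. We show that a bundle is determined by its base, its monodromy group, a twisted second homology class of that group and its Euler class, apart from an explicit list of exceptions. The exceptions are one infinite family, for which finitely many signs complete the invariants, and five bundles over the non-orientable surface of genus three. There are no exceptions if either the bundle or the base is orientable.
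\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected surface, orientable or not, and put $n(\Sigma)=2-\chi(\Sigma)$. In this paper we determine when two smooth $T^2$-bundles over $\Sigma$ are isomorphic. An isomorphism may cover any diffeomorphism of $\Sigma$. A bundle is called orientable if its monodromy lies in $SL(2;\Z)$.

The total spaces are the Seifert $4$-manifolds without singular fibers, and have been studied as such in \cite{Zi,Ue,Hi}. When $\chi(\Sigma)<0$, the bundle is determined by the fundamental group of its total space, which turns our problem into an isomorphism problem for groups. Classifications by monodromy and Euler class were given by Sakamoto--Fukuhara \cite{SF} for the base $T^2$, and by Kasuya--Noda \cite{KN} for orientable bundles over orientable surfaces of any genus. The latter rests on the splitting $PSL(2;\Z)\cong\Z_2*\Z_3$. The group $PGL(2;\Z)$ is not a free product, and over a non-orientable base the orientation character interacts with the monodromy.

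The main task is to classify homomorphisms from a surface group up to diffeomorphisms of the surface. This is known for free targets \cite{GKZ,MM}, and homomorphisms to free products were decomposed by Reznikov \cite{Re}. The image of the fundamental class was used as an invariant by Edmonds \cite{Ed}. For orientable surfaces it is a complete invariant of epimorphisms after adding enough trivial handles \cite{Li,Zim1}; see \cite{Zim2} for non-orientable surfaces and finite abelian targets. One might therefore expect the monodromy group, this class and the Euler class to classify $T^2$-bundles. We show that this is false in general, and we find and classify all the counterexamples. As in \cite{KN}, we treat the projective monodromy first and its lifts afterwards.

Put
\[ G=GL(2;\Z)\times\gen{\omega},\qquad \Gamma=PGL(2;\Z),\qquad G'=G/\gen{z}=\Gamma\times\gen{\omega}, \]
where $\omega$ has order two and $z=-E_2$. Let $w$ be the character which is trivial on the first factor and has $w(\omega)=-1$. A bar denotes the image in $\Gamma$. For $L=G$ or $G'$, an \emph{$L$-surface} $X$ is a closed connected surface with a base point, a local orientation at that point, and a monodromy $\rho\colon\pi_1(X)\to L$ such that $w\circ\rho$ is the orientation character. Two $L$-surfaces are \emph{equivalent}, $X\cong Y$, if some diffeomorphism preserves these data. We write $\Im X$ for the image of $\rho$, $\bar X$ for its image in $\Gamma$, and
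\[ [X]\in H_2(\Im X;\Z^w) \]
for the image of the fundamental class. Our first theorem has no exceptions.

\begin{theorem}\label{pgl}
Two $G'$-surfaces are equivalent if and only if they have the same $n$, the same image $K$, and the same mod $2$ fundamental class in $H_2(\bar K;\F)$.
\end{theorem}

For $x^2=1$ and $w(x)=-1$, the \emph{crosscap} $P(x)$ is the projective plane with monodromy $x$. The \emph{handle} $T(y)$ is a circle bundle over a circle, with monodromy $1$ along the fiber (the \emph{meridian}) and $y$ along a section (the \emph{longitude}). It is a torus if $w(y)=1$ and a Klein bottle otherwise. We write $T_z(y)$ if the meridian has monodromy $z$ instead. We use the same letters for the matrices
\[ a=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad b=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad r=ab,\quad t=\begin{pmatrix}0&-1\\1&-1\end{pmatrix} \]
and for their images in $\Gamma$. A \emph{reflection} is a conjugate of $a$ or $b$ in $\Gamma$.

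\begin{definition}\label{exc}
A $G$-surface is \emph{exceptional of type I} if it is equivalent to a connected sum $M_1\cs\cdots\cs M_s\cs R$ with the following properties.
\begin{enumerate}
\item Its image in $\Gamma$ is the free product $\bar M_1*\cdots*\bar M_s*\bar R$.
\item Each $M_i$ is $T(y)$ with $\bar y$ a reflection or of infinite order, or $P(x)$ with $\bar x$ a reflection, or a \emph{dihedral summand} $P(x)\cs P(x')$, where $\bar x,\bar x'$ are reflections and $xx'$ has order $3$, $4$ or $6$.
\item The order $3$ occurs, and so does at least one of the orders $4$ and $6$.
\item $R$ is one of the following: $S^2$; $P(x)$ with $\bar x=1$, provided that the order $4$ does not occur; $T(y)$ with $w(y)=-1$ and $\bar y$ of order $3$; $P(x)\cs T(y)$ with such a $y$ and with $\gen{\bar x,\bar y}$ of order $6$.
\end{enumerate}
The dihedral summands of order $3$ are called \emph{rigid}. A \emph{sign change} replaces some of the rigid summands $P(x)\cs P(x')$ by $P(zx)\cs P(zx')$.

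A $G$-surface is \emph{exceptional of type II} if it is equivalent to one of
\begin{gather}
P(b\omega)\cs T(tr),\qquad P(b\omega)\cs T(ztr),\qquad P(b\omega)\cs T_z(tr),\label{row1}\\
P(b\omega)\cs T(ta),\qquad P(b\omega)\cs T(zta).\label{row2}
\end{gather}
\end{definition}

Let $\RR(X)\subset\Im X$ be the set of elements which lie over reflections and are monodromies of loops freely homotopic to simple closed curves.

\begin{theorem}\label{gl}
Let $X$ be a $G$-surface. Up to equivalence, the $G$-surfaces with the same invariants $(n(X),\Im X,[X])$ as $X$ are as follows.
\begin{enumerate}
\item If $X$ is not exceptional, there is only $X$.
\item If $X$ is of type I with $k$ rigid summands, there are exactly $2^k$, obtained from $X$ by sign changes. They are distinguished by $\RR$: for each rigid summand $P(x)\cs P(x')$ we have $x\in\RR(X)$ and $zx\notin\RR(X)$.
\item If $X$ is of type II, there are exactly the three surfaces \eqref{row1} or exactly the two surfaces \eqref{row2}.
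\end{enumerate}
\end{theorem}

The proof gives normal forms, and for these it turns the equality of the classes $[X]$ into explicit linear equations over $\F$.

Now let $\xi$ be a $T^2$-bundle over $\Sigma$. After we choose a base point, a local orientation and a basis of $H_1$ of the fiber, $\xi$ defines a $G$-surface $X$. Let $G$ act on $\Z^2$, with $\omega$ acting by $-1$. By Poincar\'e duality, the Euler class of $\xi$ is an element
\[ e\in \Z^2/\gen{hv-v\mid h\in\Im X,\ v\in\Z^2}. \]
Every pair $(X,e)$ occurs. For $g\in G$, let $X^g$ be obtained by replacing $\rho$ with $g\rho g^{-1}$ and multiplying the local orientation by $w(g)$. The following is the main result.

\begin{theorem}\label{main}
Let $\xi_1,\xi_2$ be $T^2$-bundles over a closed connected surface, with data $(X_1,e_1)$ and $(X_2,e_2)$.
\begin{enumerate}
\item If $X_1$ is not exceptional, then $\xi_1\cong\xi_2$ if and only if some $g\in G$ satisfies
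\begin{equation}\label{cond}
\Im X_1=g(\Im X_2)g^{-1},\qquad [X_1]=[X_2^g],\qquad e_1=ge_2 .
\end{equation}
\item If $X_1$ is of type I, then $\xi_1\cong\xi_2$ if and only if some $g\in G$ satisfies \eqref{cond} and $\RR(X_1)=g\RR(X_2)g^{-1}$.
\item There are exactly five isomorphism classes of bundles of type II.
\end{enumerate}
\end{theorem}

If isomorphisms are required to preserve given orientations of base and fiber, as in \cite{KN}, one restricts $g$ to $SL(2;\Z)$.

\begin{corollary}\label{cor}
Let $\xi_1,\xi_2$ be $T^2$-bundles over $\Sigma$.
\begin{enumerate}
\item If $\Sigma$ or $\xi_1$ is orientable, then $\xi_1\cong\xi_2$ if and only if \eqref{cond} holds for some $g$.
\item In general, \eqref{cond} holds for some $g$ if and only if $\xi_1$ and $\xi_2$ become isomorphic after one fiber connected sum with the trivial bundle over $T^2$.
\item If $\chi(\Sigma)<0$, then Theorem~\ref{main} also classifies the total spaces up to diffeomorphism and up to homotopy equivalence.
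\end{enumerate}
\end{corollary}

Kasuya and Noda showed that their bundles, in positive genus, are fiber connected sums of bundles over $T^2$. The general statement is as follows.

\begin{theorem}\label{decomp}
Every $T^2$-bundle over a closed connected surface is a fiber connected sum of bundles over surfaces with $\chi\geq-2$. There is a bundle over the orientable surface of genus $2$ which is not a fiber connected sum of two bundles over $T^2$.
\end{theorem}

The paper is organized as follows.
\begin{itemize}
\item In \S2 we prepare the tools, and in \S3 we prove Theorem~\ref{pgl}.
\item In \S4 we classify lifts from $G'$ to $G$ and prove Theorem~\ref{gl}.
\item In \S5 we deduce the results on bundles and give an example.
\end{itemize}

\section{Preliminaries}

\subsection{Some group theory}
We have the classical splitting
\[ \Gamma=D*_{\gen b}S,\qquad D=\{1,a,b,r\}\cong\Z_2\times\Z_2,\qquad S=\gen{b,t}\cong S_3 . \]
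Killing $t$ gives a retraction $\Gamma\to D$. The kernel of $\Gamma\to D/\gen b$ is $\Gamma_2=S*_{\gen b}aSa$. If $x,y\in G'$ satisfy $\bar x=b$ and $\bar y\in D$, then $x(ty)x^{-1}=t^{-1}y$, so
\begin{equation}\label{key}
t,\,y\in\gen{x,ty}.
\end{equation}

\begin{lemma}\label{subgroups}
A finitely generated subgroup $J\leq\Gamma$ other than $\Gamma$ and $\Gamma_2$ is a free product of finitely many groups, each infinite cyclic or conjugate into $D$ or $S$.
\end{lemma}

\begin{proof}
In the Bass--Serre tree, each conjugate of $b$ fixes exactly one segment, of two edges, whose midpoint is a $D$-vertex. Consider the segments whose reflections lie in $J$. Two of them can meet only at an $S$-vertex whose whole stabilizer lies in $J$. No segment has two such ends, since $J\not\supset\Gamma_2$. So the components of their union are finite. Collapsing these components gives a $J$-tree with trivial edge stabilizers and finite vertex stabilizers.
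\end{proof}

\subsection{Slides and reduced surfaces}
A \emph{trivial curve} is a two-sided simple closed curve with trivial monodromy. It either splits the surface as a connected sum or is the meridian of a handle summand. By pushing the base point, a summand, or a foot of a handle along a loop in $X$, we get, for $g\in\Im X$,
\[ X^g\cong X,\qquad X\cs Y\cong X\cs Y^g,\qquad X\cs T(y)\cong X\cs T(gy)\cong X\cs T(yg). \]
We call these operations, together with $T(y)\cong T(y^{-1})$, \emph{slides}. We also have $P(x)\cs P(x)\cong T(x)$. A handle bounds, so its fundamental class is zero. We often use that each nonzero class in $H_1(X;\F)$ is represented by a simple closed curve.

Let $Q$ be the $G'$-torus with image $D$. It is unique, since $SL(2;\Z)\to GL(2;\F)$ is onto. The eight $G'$-surfaces
\[ S^2,\qquad P(x),\qquad P(x)\cs P(x'),\qquad Q\qquad (x\neq x'\text{ in }\{a\omega,b\omega,r\omega\}) \]
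are called \emph{reduced}. For a $G'$-surface $X$, the retraction $\Gamma\to D$ and the cup product define a bilinear form on $H^1(D;\F)$, that is, an element $\beta(X)\in D\otimes D$. It is additive, vanishes on handles, and satisfies
\[ \beta(P(x))=\bar x\otimes\bar x\quad(\bar x\in D),\qquad \beta(Q)=a\otimes a+b\otimes b+r\otimes r . \]
Hence $\beta$ distinguishes the reduced surfaces.

\begin{lemma}\label{reduced}
A $G'$-surface $X$ with $\bar X\leq D$ is a sum of a reduced surface, at most one $P(\omega)$, and handles. The summands other than the handles are determined by $\beta(X)$ and $n(X)$.
\end{lemma}

\begin{proof}
A nonzero class in the kernel of $H_1(X;\F)\to D$ splits off a handle or $P(\omega)$. If the kernel is zero, $X$ is reduced. Finally, $P(\omega)\cs P(\omega)\cong T(\omega)$.
\end{proof}

\subsection{Diagrams}
We adapt the folding method of Stallings \cite{St}, in the form developed in \cite{Ba,KWM}. Let $L$ be a subgroup of $G$ or $G'$ with $\bar L=\Delta_1*_{\Delta_0}\Delta_2$, and let $L_i\leq L$ be the preimage of $\Delta_i$.

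A \emph{diagram} is a finite connected bipartite graph with the following data. Each vertex $v$ of color $i\in\{1,2\}$ carries a surface $X_v$ with image in $L_i$, and each half-edge $h$ at $v$ carries a label $g_h\in L_i$. A path reads $g_hg_{h'}^{-1}$ when it runs along an edge from $h$ to $h'$. Choose a root and a maximal tree. The diagram \emph{represents} the sum of the surfaces $X_v^{g_v}$, where $g_v$ is read in the tree from the root to $v$, and of one handle for each remaining edge, with monodromy read along the corresponding loop. Any sum of handles and of surfaces with images conjugate into $L_1$ or $L_2$ is represented by a wedge of loops and paths.

Other choices of root and tree change the sum only by slides and by conjugation in $L$. The same is true of the following operations at a vertex $v$ of color $i$.
\begin{enumerate}
\item[(D1)] For $g\in L_i$, replace $X_v$ by $X_v^g$ and each label $g_h$ at $v$ by $gg_h$.
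\item[(D2)] Replace one label $g_h$ at $v$ by $gg_h$, where $g\in L_i$ is read along a loop at $v$ avoiding the edge of $h$. The loop may also read elements of $\Im X_u$ at the vertices $u$ it visits.
\item[(D3)] Move a summand $B$ of $X_v$ with $\bar B\leq\bar g_h\Delta_0\bar g_h^{-1}$ across the edge of $h$.
\end{enumerate}

For subgroups $U_v\leq\Delta_i$ attached to the vertices, consider two conditions.
\begin{enumerate}
\item[(F1)] The half-edges at each vertex $v$ give distinct double cosets $U_v\bar g_h\Delta_0$.
\item[(F2)] The group $\bar g_h^{-1}U_v\bar g_h\cap\Delta_0$ is the same at the two ends of each edge.
\end{enumerate}
Together they say that we have an immersion of graphs of groups. Its fundamental group then embeds in $\bar L$, and the graph embeds in the quotient of the Bass--Serre tree by this subgroup \cite{Ba,KWM}.

If (F1) fails for $U_v=\bar X_v$, we can reduce the number of edges. Indeed, by (D2) and by multiplying both labels of an edge on the right by an element of $L_0$, we make two labels at $v$ equal. If the two edges have different other ends, we make the labels there equal by (D1), and identify the two edges and these ends, adding their surfaces. If they have the same other end $v'$, we delete one edge and add a handle to $X_{v'}$. For a suitable maximal tree, neither step changes the sum.

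\begin{lemma}\label{grushko}
Suppose that $\bar X=K_1*\cdots*K_s$, and that $X$ is written as a sum of handles and of surfaces whose images in $\bar X$ are conjugate into factors. Then slides transform it into a sum in which the image in $\bar X$ of each summand lies in some $K_i$. Summands other than handles are only conjugated.
\end{lemma}

\begin{proof}
By induction it suffices to treat two factors. Take $L=\Im X$ and $\Delta_0=1$, and reduce a diagram until (F1) holds. Since (F2) is automatic, the graph is then a single edge.
\end{proof}

\section{Classification of homomorphisms to $PGL(2;\Z)$}

In this section all surfaces are $G'$-surfaces.

\subsection{Decomposition into blocks}
A \emph{block} is a handle, a crosscap or a conjugate of $Q$. Each block is equivalent to its mirror image.

\begin{prop}\label{blocks}
Every $G'$-surface is a sum of blocks.
\end{prop}

\begin{proof}
By induction on $n$, we may assume that every trivial curve in $X$ bounds a disk and that $n(X)\geq2$. Then no one-sided simple closed curve has monodromy of order two. By Lemma~\ref{reduced}, it suffices to show that $\bar X$ is conjugate into $D$.

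Let $R$ be a piece obtained by cutting $X$ along a nonempty family of two-sided curves. Suppose that its image in $\Gamma$ lies in $D$ or $S$, and that each boundary monodromy is conjugate to $b$ in that group. We claim that $R$ is an annulus. By the determinant, it has an even number of boundary loops $d_1,d_2,\dots$. In the case of $D$, the curve $d_1d_2$ is trivial, and the claim follows.

In the case of $S$, the piece is orientable. Otherwise a one-sided curve or its band sum with $d_1$ would have determinant $-1$, hence monodromy of order two. If $R$ has at least four boundary components, one of the simple curves $d_1d_2$, $d_2d_3$, $d_1d_3$, $d_1d_2d_3d_2^{-1}$ is trivial, which is impossible. So it has two, and the determinant is dual to a simple arc joining them. The complement of this arc has abelian monodromy, so its boundary is trivial and it is a disk. This proves the claim.

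If $\bar X$ fixes no vertex of the tree, pull back the midpoints of the edges and discard the curves bounding disks. If $\bar X\leq S$ and the determinant is nontrivial, take instead one simple closed curve of determinant $-1$; it is two-sided. In both cases all pieces are annuli. So $\bar X$ centralizes a conjugate of $b$, and is conjugate into $D$. Finally, $\bar X\leq\gen t$ is impossible: a one-holed torus in $X$ would contain a non-separating trivial curve, and if $X$ is a Klein bottle its fiber would be trivial.
\end{proof}

If $\bar X=S$, then two of the blocks generate $S$, and one of them has image of order two in $\Gamma$. Conjugating $X$ by its own image, we see that
\begin{equation}\label{summand}
\text{for each involution $c\in S$, $X$ has a block summand $B$ with $\bar B=\gen c$.}
\end{equation}

\subsection{The groups $\Gamma$ and $\Gamma_2$}

\begin{prop}\label{large}
If $\bar X=\Gamma_2$, then $X\cong Y\cs Y'$ with $\bar Y\leq S$ and $\bar Y'\leq aSa$. If $\bar X=\Gamma$, then $X$ has one of the forms
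\begin{enumerate}
\item[$(A)$] $Y\cs T(ty)$ with $b\in\bar Y\leq D$ and $\bar y\in D$,
\item[$(B)$] $Y\cs P(tb\omega)$ with $\bar Y=D$.
\end{enumerate}
\end{prop}

\begin{proof}
Both conclusions are invariant under conjugation in $G'$. Use the splitting $D*_{\gen b}S$, and take a diagram with the fewest edges among those representing $X$ up to equivalence and conjugation. The groups $U_v=\bar X_v$ satisfy (F1) in every such diagram. A half-edge $h$ at an $S$-vertex $v$ defines an involution $b_h=\bar g_hb\bar g_h^{-1}$, and (F1) says that no two of these are conjugate under $U_v$. A $D$-vertex $u$ has valence at most two, and $U_u\leq\gen b$ if the valence is two.

\emph{Step 1.} Suppose that the graph is a circle with two edges and vertices $u,v$. Move $X_u$ to $v$. Then $U_v$ has order at most two by (F1), and is nontrivial since $\bar X$ is not cyclic. So $U_v=\gen{b_k}$ for one of the two half-edges $k$ at $v$, and we may assume $g_k=1$. Thus $X\cong X_v\cs T(y')$ with $\bar X_v=\gen b$ and $\bar y'\in t^{\pm1}a\gen b$. After a slide, this is the form $(A)$, and $\bar X=\Gamma$ by \eqref{key}. From now on the graph is not this circle.

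\emph{Step 2.} Let $h$ be a half-edge at an $S$-vertex $v$, whose edge leads to $u$. Say that $h$ is \emph{supplied by} $u$ if $b\in U_u$. Say that it is supplied by $v'$ if $u$ has a second edge, ending in a half-edge $h'$ at $v'$ with $b_{h'}\in U_{v'}$. In either case, an element over $b_h$ is read along the loop from $v$ to the supplier and back.

Enlarge $U_v$ to $U'_v$ by adding $b_h$ for each supplied $h$. Enlarge $U_u$ to $U'_u$ by adding $b$ if some edge at $u$ ends in a half-edge $h$ at a vertex $v$ with $b_h\in U_v$. This does not change the subgroup of $\Gamma$ generated by the diagram.

Suppose that the enlarged groups satisfy (F1). Then they satisfy (F2). Indeed, $b\in U'_u$ implies $b_h\in U'_v$ by construction. If $b_h\in U'_v$ but $b\notin U'_u$, then $b_h\notin U_v$ and $h$ is not supplied. So another half-edge at $v$ is supplied, whence $U'_v=S$, contrary to (F1). The graph therefore embeds in the quotient of the tree by $\bar X$. For $\Gamma_2$, this is a path with two $S$-vertices, and the assertion follows.

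For $\Gamma$, we get $X\cong Y\cs Y'$ with $\bar Y\leq D$ and $\bar Y'\leq S$. If $\bar Y'=S$, use \eqref{summand} to move a block with image $\gen b$ to $Y$. If $\bar Y'$ is cyclic, then $b\in\bar Y$ already, since otherwise $\bar X=\bar Y*\bar Y'$ would not contain $b$. Hence we may assume $\bar Y=D$. Some block of $Y'$ has image not contained in $\gen b$, and a slide makes it $T(ty)$ or $P(tb\omega)$. By \eqref{key}, we can slide the other blocks of $Y'$ so that their images lie in $D$. This gives $(A)$ or $(B)$.

\emph{Step 3.} Suppose that the enlarged groups violate (F1). This happens at an $S$-vertex $v$ of valence at least two, having a supplied half-edge $h$ with $b_h\notin U_v$.

If $v$ has valence three, then $U_v=1$, so the supplier is not $v$. By (D2) we may multiply another label at $v$ by an element over $b_h$. This destroys (F1) for the original groups, a contradiction. So $v$ has just one other half-edge $k$, and it leads to a different $D$-vertex. If $U_v\neq1$, then $U_v=\gen{b_k}$, and multiplying $g_k$ by an element over $b_h$ gives the same contradiction.

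Thus $U_v=1$, and both $h$ and $k$ are supplied. Their suppliers are distinct by (F1). If one supplier had a summand whose image in $\Gamma$ is generated by the supplied involution, we could move that summand to $v$ and return to the case just excluded. By \eqref{summand}, both suppliers are therefore $D$-vertices with group $D$, and the graph is a path of two edges. By Lemma~\ref{reduced}, apart from summands with trivial image in $\Gamma$, we have
\[ X\cong Y_1\cs Y_2^g,\qquad Y_1,Y_2\in\{Q,\ P(a\omega)\cs P(r\omega)\},\qquad g\in S,\quad c=gbg^{-1}\neq b . \]

Each $Y_j$ fibers over a circle with fiber monodromy $b$. Cutting along the two fibers gives a four-holed sphere with boundary monodromies $(b,b,c,c)$. As $bc$ has order three, the cube of the half twist exchanging the two middle holes preserves the monodromy. It carries the connected sum curve to a trivial curve which has one copy of each fiber on either side. Hence $X\cong Y\cs T(y')$, where the longitude crosses one fiber once, so that $\bar y'\in SaS$. Apart from the summands set aside, $Y$ is a union of two annuli whose cores are the fibers. So $\bar Y$ centralizes an involution of $S$. Also $\bar Y\leq\Gamma_2$, since each loop in $Y$ crosses the fibers an even number of times. Thus $\bar Y\leq S$, and $X$ is represented by a circle with two edges. Step 1 applies.
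\end{proof}

\subsection{Normal forms (the case $\bar X\neq\Gamma$)}\label{nf}
Put $K=\Im X$ and fix a decomposition $\bar K=K_1*\cdots*K_s$ as in Lemma~\ref{subgroups}, with $s=1$ if $\bar K=\Gamma_2$. We identify each finite factor with a subgroup of $D$, with $\gen t$ or with $S$ by a fixed conjugation. A \emph{model} for $K_i$ is one of the following.
\begin{enumerate}
\item[(i)] If $K_i$ is cyclic of order $3$ or $\infty$: a handle $T(y)$, where $\bar y$ is a fixed generator.
\item[(ii)] If $K_i\leq D$: the sum of a reduced surface $C$ and handles $T(y_j)$, where the $\bar y_j$ form a fixed basis of a complement of $\bar C$ in $K_i$. We include $r$ in this basis if $r\in K_i\setminus\bar C$.
\item[(iii)] If $K_i=S$ or $\Gamma_2$, put $q=1$ or $2$ respectively, $t_1=t$, $t_2=ata$, $c_0=b$ and $c_j=t_jb$. The models are
\begin{gather*}
P(c_0\omega)\cs\cdots\cs P(c_q\omega),\\
P(c_0\omega)\cs\cdots\cs P(c_{q-1}\omega)\cs T(y)\quad(\bar y=t_q),\\
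T(b)\cs T(t_1)\cs\cdots\cs T(t_q).
\end{gather*}
\end{enumerate}
Call a surface \emph{central} if its image in $\Gamma$ is trivial.

\begin{lemma}\label{models}
A surface $Y$ with $\bar Y=K_i$ is the sum of a model and a central surface.
\end{lemma}

\begin{proof}
Cases (i) and (ii) follow from Proposition~\ref{blocks} and Lemma~\ref{reduced} by sliding handles. In case (iii), by Proposition~\ref{large} and slides, $Y$ has blocks $B_0,\dots,B_q$ with $\bar B_j=\gen{c_j}$. Here we use that, for $\Gamma_2$, one of the two summands must have image of order six, since otherwise they would generate a finite group or a free product not containing $b$.

Any other handle can be made central. Any other non-central crosscap can be conjugated to $P(c_j\omega)$, for any $j$. If $B_j$ is a crosscap, the two then form a handle. If $B_j$ is a handle, the crosscap can replace it, and the old $B_j$ can be made central. So we may assume that all other blocks are central. Subject to this, minimize the number of handles among the $B_j$.

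Suppose that there are at least two. None is non-orientable, since it would split into two crosscaps, one of which could replace another handle. If there were also a crosscap among the $B_j$, some $B_0\cs B_j$ would have $\omega$ in its image, and the remaining handle could be made non-orientable. So all the $B_j$ are orientable handles, which gives the third model. With no handle we have the first model. With one handle, note that conjugating $B_0\cs B_j$ by its own image can interchange $c_0$ and $c_j$. So we may assume that the handle is $B_q$, which gives the second model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pgl} when $\bar K\neq\Gamma$]
By Proposition~\ref{blocks} and Lemmas~\ref{grushko} and~\ref{models},
\begin{equation}\label{normal}
X\cong M_0\cs M_1\cs\cdots\cs M_s,
\end{equation}
where $M_i$ is a model for $K_i$, and $M_0$ is a sum of central handles and at most one $P(\omega)$. Call a block a \emph{source} if it is $P(\omega)$ or $T(y)$ with $y^3=\omega$. If there is no source, each $\Im M_i$ embeds in $\Gamma$, and so does $K$. Thus $\omega\in K$ exactly when there is a source. Given a source, we can multiply the monodromy of any other handle by $\omega$.

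If the third model in (iii) occurs and $b\omega\in K$, then $\omega\in K$. We can then make one of its handles non-orientable and pass to another model as in the lemma. So we use the third model exactly when $b\omega\notin K$. The fundamental class determines each $\beta(M_i)$ in (ii) and (iii), through the retraction $\bar K\to K_i$. It thus determines the reduced surfaces in (ii) and the parity of the number of crosscaps in (iii). Hence the invariants determine \eqref{normal}, except for the orientability of its handles.

If $\omega\notin K$, this too is determined by $K$. If $\omega\in K$, we designate one block: $P(\omega)$ if it is present, and otherwise the first handle with $\bar y^3=1$. Using any source, we make the designated block a source. Using that block, we make the handles with $\bar y=r$ in (ii) non-orientable and all other handles orientable. The result depends only on the invariants.
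\end{proof}

We call this result the \emph{normal form}. It has at most one source.

\subsection{The case $\bar X=\Gamma$}\label{full}

\begin{proof}[Proof of Theorem~\ref{pgl} when $\bar K=\Gamma$]
First consider the form $(A)$. By Lemma~\ref{reduced},
\[ X\cong C\cs T(y_1)\cs\cdots\cs T(y_k)\cs T(ty), \]
where the handle-free part $C$ and the number $k$ are determined by $\beta(X)$ and $n(X)$. Put $E=K\cap(D\times\gen\omega)$. The tuple $(y_1,\dots,y_k,y)$ generates the $\F$-vector space $E/\Im C$. If $b\in\bar C$, then by \eqref{key} slides realize all elementary operations on this tuple, so $X$ is unique.

Otherwise we arrange $\bar y_1=b$ and argue in the same way with $C\cs T(y_1)$ in place of $C$. It remains to see that $y_1$ can be multiplied by $\omega$ when $\omega\in E$. This is clear if $\omega\in\Im C$. If not, then $\omega\notin\gen{\Im C,y_1}$, so we can arrange $y=\omega$ and use $(t\omega)^3=\omega$. Thus surfaces of the form $(A)$ are determined by their invariants.

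Next consider the form $(B)$. If $Y=Y'\cs T(y)$, then $X$ also has the form $(A)$. Indeed, if $b\in\bar Y'$, we slide $T(y)$ to $T(ty)$ and then $P(tb\omega)$ to $P(b\omega)$. If $b\notin\bar Y'$, we arrange $\bar y=b$ and conjugate $T(y)\cs P(tb\omega)$ by its own image to $T(ty)\cs P(b\omega)$.

We may therefore assume that $Y$ is a reduced surface $C$ with $\bar C=D$, plus at most one $P(\omega)$. Such an $X$ is determined by $\beta(X)$ and $n(X)\in\{3,4\}$. Suppose that a surface of the form $(A)$ has the same invariants. If $P(b\omega)$ is a summand of $C$, then $\beta(X)$ is $a\otimes a$ or $r\otimes r$, for which $(A)$ requires $n\geq5$. So $C$ is $Q$ or $P(a\omega)\cs P(r\omega)$, and $(A)$ requires $n\geq4$. Hence $Y=C\cs P(\omega)$ has $b\omega$ in its image, and $Y\cong C'\cs P(b\omega)$. The value of $\beta$ shows that $\bar C'=D$. Then
\[ X\cong C'\cs P(tb\omega)\cs P(tb\omega)\cong C'\cs T(tb\omega) \]
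has the form $(A)$.
\end{proof}

\section{Classification of homomorphisms to $GL(2;\Z)$}

Fix a $G'$-surface $X$, with monodromy $\rho'$ and image $K$, which has a lift $\rho$ to $G$. Let $H\leq G$ be the preimage of $K$. A lift is \emph{full} if its image is $H$. The lifts are
\[ \rho^u(\ell)=\rho(\ell)z^{u\cdot\ell},\qquad u\in V=H_1(X;\F). \]
Under any lift, the boundary of a block has monodromy $z$ if the block is a conjugate of $Q$ or $P(r\omega)$, and $1$ otherwise.

From now on characters of $K$ or $H$ are written additively, with values in $\F$. Put $\delta=\det+w$. Let $w_2$ be the second Stiefel--Whitney class of the standard real representation of $GL(2;\Z)$. Tensoring with a line bundle of class $\phi$ adds $\phi\det+\phi^2$ to $w_2$, and $\phi^2=\phi w$ on a surface. Therefore
\begin{equation}\label{w2}
w_2(\rho^u)-w_2(\rho)=\delta(u).
\end{equation}

\subsection{Operations on lifts}

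\begin{lemma}\label{moves}
Let $\rho$ be any lift and $m$ a two-sided simple closed curve.
\begin{enumerate}
\item If a power of $\rho(m)$ is $z$, then $\rho^m\cong\rho$.
\item If $\rho(m)=z$, and $\ell$ is a loop disjoint from $m$ with $\rho'(\ell)^3=1$, then $\rho^\ell\cong\rho$.
\item If $m$ is the meridian of a handle of $X$, and $z$ is in the image of the complement of that handle, then $\rho^m\cong\rho$.
\item If $B=Q$ or $P(r\omega)$ is a summand, and $\ell$ is a loop outside $B$ with $\rho'(\ell)^3=\omega$, then $\rho^{\ell+v}\cong\rho$ for some $v\in H_1(B;\F)$ with $\delta(v)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use a power of the Dehn twist. For (2), cut along $m$ and push one of the resulting holes along $\ell^3$. This changes $\rho$ to $\rho^\ell$ or $\rho^{\ell+m}$, and (1) applies. Part (3) is (1) if $\rho(m)=z$, and a slide otherwise. For (4), push $B$ along $\ell^3$ and extend over $B$ by a reflection preserving $\rho'$. Since $\partial B$ has monodromy $z$, the lift changes by $\ell$ outside $B$. Finally, $\delta(\ell+v)=0$ by \eqref{w2}.
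\end{proof}

\begin{lemma}\label{two}
Let $Y$ be a summand of $X$ with $r\in\bar Y\leq D$. Then $\rho^u\cong\rho$ for every lift $\rho$ and every $u\in H_1(Y;\F)$ with $\delta(u)=0$.
\end{lemma}

\begin{proof}
We have $\rho'(u)\in\{1,r,a\omega,b\omega\}$. If $\rho'(u)=r$, apply Lemma~\ref{moves}(1) to a simple representative. If $\rho'(u)=a\omega$ or $b\omega$, then $u$ is the core of a crosscap, which lifts to a summand $P(x)$. The rest of $Y$ has a monodromy $g$ with $\bar g\in D\setminus\gen{\bar x}$. Then $gxg^{-1}=zx$, so a slide gives $\rho^u$.

If $\rho'(u)=1$, then $u$ is a sum of two classes already treated, unless $\Im Y=\gen{r\omega}$. In that case $Y$ is a sum of copies of $P(r\omega)$, and $u$ is a sum of meridians $m$ of summands $T(r\omega)$. If $\rho(m)=z$, use Lemma~\ref{moves}(1). Otherwise use $T(y)\cong T(y^{-1})=T(zy)$.
\end{proof}

\subsection{The case $\bar K\neq\Gamma$}
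Let $X$ be in the normal form \eqref{normal}, put $K_0=1$, and let $H_i\leq H$ be the preimage of $K_i$. Then $H$ is the amalgam of the $H_i$ over $H_0$, which is $\gen z$ or $\gen{z,\omega}$. Call $i$ \emph{special} if $r\in K_i\leq D$, and \emph{ordinary} otherwise. An ordinary $K_i$ lifts isomorphically to $GL(2;\Z)$. So there is a character $\lambda_i$ of $H_i$ with $\lambda_i(z)=1$, and with $\lambda_i(\omega)=0$ if $\omega\in H$.

A character $\kappa$ of $K$ is \emph{admissible} if on each special $H_i$ it equals $0$ or $\delta$. For such a $\kappa$, define $\psi_i\in H^2(H_i;\F)$ as follows. If $i$ is ordinary, $\psi_i=\lambda_i\kappa$. If $i$ is special, $\psi_i=0$ when $\kappa|_{H_i}=0$, and $\psi_i=w_2$ otherwise.

\begin{lemma}\label{test}
Let $\kappa$ be admissible.
\begin{enumerate}
\item If classes $d_i\in H_2(H_i;\Z^w)$ have sum zero in $H_2(H;\Z^w)$, then $\sum_i\psi_i(d_i)=0$.
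\item If $\rho$ and $\rho^u$ have the same class in $H_2(H;\Z^w)$, then $\kappa(u)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Mayer--Vietoris sequence, (1) follows if all the $\psi_i$ agree on $H_2(H_0;\Z^w)$. This group is zero if $H_0=\gen z$. Suppose that $\omega\in H$. If $\kappa(\omega)=0$, all the $\psi_i$ restrict to zero. Otherwise they restrict to $\lambda_0w$ or $\lambda_0^2$. These differ by the twisted Bockstein of $\lambda_0$, which vanishes on $H_2(H_0;\Z^w)$.

For (2), write $u=\sum u_i$ with $u_i\in H_1(M_i;\F)$. Let $d_i$ be the class of the double of the punctured $M_i$, with $\rho^u$ on one half and $\rho$ on the other. Then $\sum d_i=0$. Moreover $\psi_i(d_i)=\kappa(u_i)$, by duality for ordinary $i$ and by \eqref{w2} for special $i$.
\end{proof}

Call a handle $T(y)$ of the normal form an \emph{odd torus} if $y^3=1$ in $G'$. The \emph{basic curves} are the following curves in the ordinary $M_i$:
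\begin{itemize}
\item the meridians of the handles;
\item the longitudes of the odd tori;
\item in a model (iii), the two-sided curves $f_j$ passing once through $P(c_0\omega)$ and once through another crosscap $P(c_j\omega)$.
\end{itemize}
All of them satisfy $\rho'(\ell)^3=1$. Let $V_0$ be their span. Then $V$ is the direct sum of $V_0$, the spaces $H_1(M_i;\F)$ for special $i$, and the lines spanned by the following classes. For each ordinary $K_i$ of order other than $1$ and $3$, there is a class $v_i$, the core or longitude of the first block of $M_i$; it maps to the generator of $H_1(K_i;\F)=\F$. If $\omega\in K$, there is also the core or longitude $v_0$ of the source.

\begin{prop}\label{lifts}
Let $\rho$ and $\rho^u$ be full lifts such that $\kappa(u)=0$ for all admissible $\kappa$. Then either $\rho^u\cong\rho$, or $\rho$ is of type I and $\rho^u$ is equivalent to a sign change of $\rho$.
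\end{prop}

\begin{proof}
We first reduce to $u\in V_0$. The admissible characters $K\to K_i\to\F$, for ordinary $i$, show that $u$ involves no $v_i$ with $i\geq1$. If $\omega\notin K$, the character equal to $\delta$ on one special factor and to zero on the other factors is admissible. So $\delta(u_i)=0$ for each special $i$.

If $\omega\in K$, each special $M_i$ other than $P(a\omega)\cs P(b\omega)$ has a summand $Q$ or $P(r\omega)$, while $\delta$ vanishes on $P(a\omega)\cs P(b\omega)$. So by Lemma~\ref{moves}(4) we may again assume $\delta(u_i)=0$ for each special $i$. Since $\delta(u)=0$, the class $u$ then does not involve $v_0$. In both cases, Lemma~\ref{two} reduces us to $u\in V_0$.

We also note:
\begin{equation}\label{z}
\text{if no $i$ is special, a full lift has $\rho(\ell)^3=z$ for some basic curve $\ell$.}
\end{equation}
Indeed, in this case $H\cong K\times\gen z$, and $V_0$ is the kernel of $V\to H_1(K;\F)$. If the second component of $\rho$ vanished on $V_0$, then $\rho$ would factor through $\rho'$.

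\emph{Case 1: there is an odd torus $B$}, with meridian $m$. If $z\notin\rho(\pi_1B)$, then $z$ is in the image of the complement, by \eqref{z} or because there is a special factor. So by Lemma~\ref{moves}(3) we may assume $z\in\rho(\pi_1B)$. Applying Lemma~\ref{moves}(1) to the longitude if necessary, we get $\rho(m)=z$. Do the same for $\rho^u$. Now $u\cdot m=0$, so $u$ is a sum of basic curves which can be made disjoint from $m$. Lemma~\ref{moves}(2) applies.

\emph{Case 2: there is no odd torus, and one of the following holds:} a meridian has monodromy $z$; some special $M_i$ is not $P(a\omega)\cs P(b\omega)$; some $i$ is special and $M_0=P(\omega)$. In the second case, $M_i$ has a summand $Q$, $P(r\omega)$ or $T(r)$. In $T(r)$, either the meridian or its image under two twists along the longitude has monodromy $z$. In the third case, $M_i\cs M_0$ has $r\omega$ in its image, so it has a summand $P(r\omega)$. Thus there is always a two-sided simple closed curve with monodromy $z$ disjoint from the basic curves. Lemma~\ref{moves}(2) applies again.

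\emph{Case 3: neither case holds.} Then all blocks lift to crosscaps and handles over $G$, and $M_0$ is $S^2$, $P(\omega)$ or $T(\omega)$. The sum of the crosscaps has $z$ in its image, by \eqref{z} or because of a special factor. So Lemma~\ref{moves}(3) removes the meridians from $u$.

Suppose that $\bar K=\Gamma_2$. If only $f_1$ occurs, then $\rho(f_1)^3=z$ and Lemma~\ref{moves}(1) applies. Otherwise $f_1\cdot f_2=1$, and the four remaining lifts realize the four values of $(\rho(f_1)^3,\rho(f_2)^3)$. The three full ones are connected by Lemma~\ref{moves}(1).

Suppose that $\bar K\neq\Gamma_2$. Lemma~\ref{moves}(1) removes from $u$ the curves $f_1$ with $\rho(f_1)^3=z$. What remains changes the signs of some summands $P(x)\cs P(x')$ in which $g=xx'$ has order three. If $M_0$ lifts to a handle $T(o)$, then
\[ P(x)\cs P(x')\cs T(o)\cong P(x)\cs P(x')\cs T(go)\cong T(x)\cs T(go). \]
The other crosscaps allow us to slide $T(x)$ to $T(zx)$, and reversing these steps realizes the sign change. If $M_0$ is not a handle and $u\neq0$, then $\rho$ satisfies the four conditions for type I.
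\end{proof}

\subsection{The case $\bar K=\Gamma$}
Here every lift is full, since $r^2=z$ in $G$.

\begin{prop}\label{liftsfull}
If $X$ is not equivalent to $P(b\omega)\cs T(tr)$ or $P(b\omega)\cs T(ta)$, then $\rho^u\cong\rho$ if and only if $\delta(u)=0$.
\end{prop}

\begin{proof}
Let $W$ be the subspace of those $u$ with $\rho^u\cong\rho$ for all lifts $\rho$. It is invariant under self-equivalences of $X$. By \eqref{w2}, it suffices to show $\ker\delta\subset W$.

\emph{Case 1: $X=Y\cs P(tb\omega)$ with $\bar Y=D$ and $b\omega\in\Im Y$.} Lemma~\ref{two} applies to $Y$. In particular, $W$ contains the core of a summand $P(b\omega)$ of $Y$. The Klein bottle $P(b\omega)\cs P(tb\omega)$ has a fiber with monodromy of order three. The cube of the twist along this fiber preserves $\rho'$ and interchanges the two cores in $V$. So $W$ contains the other core as well.

By \S\ref{full}, the only other surfaces not of the form $(A)$ are $Y\cs P(tb\omega)$ with $Y=Q$ or $P(a\omega)\cs P(r\omega)$. They have no lift, since exactly one block would have boundary monodromy $z$. So let $X=Y\cs T(ty)$ be of the form $(A)$, and let $m,l$ be the meridian and longitude of the last handle.

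\emph{Case 2: $\bar Y=D$.} After a slide, $y=1$, or $y=\omega\notin\Im Y$. By Lemmas~\ref{two} and~\ref{moves}(3), $W$ contains $H_1(Y;\F)\cap\ker\delta$ and $m$. If $y=1$, the cube of the twist along $l$ gives $m+l\in W$, and we are done. If $y=\omega$ and $\delta$ vanishes on $Y$, we are done already. Otherwise the reduced part $C$ of $Y$ is not $P(a\omega)\cs P(b\omega)$. If $r\notin\bar C$, we slide a handle of $Y$ to $T(r\omega)$. So we may assume that $Y$ has a summand $Q$ or $P(r\omega)$. Lemma~\ref{moves}(4), applied to $l$, completes this case.

\emph{Case 3: $\bar Y=\gen b$}, so that $\bar y\in\{a,r\}$. If $Y=Y'\cs T(y')$ with $b\in\bar Y'$, then by \eqref{key} a slide of $T(y')$ leads to Case 2. If $Y$ has a summand $T(b\omega)$, then
\[ P(b\omega)\cs P(b\omega)\cs T(ty)\cong P(b\omega)\cs P(tb\omega)\cs T(y) \]
leads to Case 1. By Lemma~\ref{reduced}, there remain $Y=P(b\omega)$, $T(b)$ and $P(b\omega)\cs P(\omega)$. In the first case we can arrange $y\in\{a,r\}$, which was excluded.

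In the other two cases, Theorem~\ref{pgl} gives $X\cong Y_1\cs Y_2^t$ with $Y_j\in\{Q,P(a\omega)\cs P(r\omega)\}$. Here $Y_1=Y_2$ has image $\gen{b,y}$ if $Y=T(b)$, and $Y_1\neq Y_2$ otherwise. Let $b_j$ be the class of the fiber of $Y_j$ with monodromy $b$, and let $u_j$ generate $H_1(Y_j;\F)\cap\ker\delta$. Then $u_j\cdot b_j=1$, and $u_j\in W$ by Lemma~\ref{two}. A band sum of the two fibers has monodromy of order three. The cube of the twist along it gives $u_1+b_1+b_2\in W$. These three classes span $\ker\delta$.
\end{proof}

\begin{prop}\label{sporadic}
Up to equivalence, the lifts of $P(b\omega)\cs T(tr)$ are the surfaces \eqref{row1}, and they have the same class. The lifts of $P(b\omega)\cs T(ta)$ are the surfaces \eqref{row2}, which have the same class, and $P(b\omega)\cs T_z(ta)$, which has a different class. The five surfaces of type II are pairwise inequivalent, even after conjugation in $G$.
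\end{prop}

\begin{proof}
Put $U=tr=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $F=ta=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. Conjugation by $a$ sends $(b,U)$ to $(-b,U^{-1})$, and conjugation by $ba$ sends $(b,F)$ to $(-b,-F^{-1})$. So we may assume that the crosscap lifts to $P(b\omega)$. Since $T_z(y)\cong T_z(zy)$, we get the stated lists. Handles have class zero, and so does $T_z(U)$, because $H_2(SL(2;\Z);\Z)=0$. On the other hand, $w_2\neq0$ on $T_z(F)$ by \eqref{w2}.

On the non-orientable surface of genus three, the one-sided simple closed curve with orientable complement is unique up to isotopy \cite{Sc,GM}. Hence its monodromy and the monodromy group of its complement are invariants, up to simultaneous conjugation. The groups $\gen U$, $\gen{-U}$, $\gen{z,U}$ are pairwise non-conjugate, and none is conjugate to $\gen F$ or $\gen{-F}$. Finally, the centralizer of $b$ in $GL(2;\Z)$ is $\{\pm E_2,\pm b\}$, and none of its elements conjugates $F$ to $-F$ or $-F^{-1}$.
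\end{proof}

\subsection{Invariance of the signs}

\begin{prop}\label{signs}
If a $G$-surface is of type I and $P(x)\cs P(x')$ is a rigid summand, then no simple closed curve has monodromy conjugate to $zx$ in $H$.
\end{prop}

\begin{proof}
After sliding handles, the surface is a lift $\rho$ of a normal form \eqref{normal}. We have $n(M_0)\leq1$, and $n(M_0)=0$ if some factor is special.

\emph{Step 1: other decompositions.} Take any decomposition of the $G'$-surface into blocks whose images lie in the factors. Let $X_i$ be the sum of the non-central blocks in $K_i$, and $X_0$ the sum of the central ones. Lemma~\ref{models} and the invariance of $\beta$ give $n(X_i)\geq n(M_i)$ for $i\geq1$. Hence
\[ n(X_i)\leq n(M_i)+n(M_0)\quad(i\geq1),\qquad n(X_0)\leq n(M_0). \]
If $i$ is special, $X_i$ is therefore $P(a\omega)\cs P(b\omega)$. If $M_i$ is dihedral with $K_i=S$, then $n(X_i)\leq3$ and $X_i$ has an even number of crosscaps. So again $X_i$ consists of two crosscaps over reflections. In particular, no block is a conjugate of $Q$ or $P(r\omega)$. By Lemma~\ref{grushko}, this last statement holds for every decomposition into blocks.

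\emph{Step 2: no two-sided simple closed curve $m$ has monodromy $z$.} Suppose that one does. It is a trivial curve for $\rho'$. By Step 1 all block boundaries have monodromy $1$, so $m$ does not separate. Thus it is a meridian in some decomposition into blocks. Slides are reversible, and they preserve the property that all meridians and block boundaries have monodromy $1$. So by Lemma~\ref{grushko} we may assume that $m$ is a meridian of a decomposition as in Step 1.

The kernel of $V\to H_1(K;\F)$ is $V_0$. It contains $m$, and it is isotropic, because the basic curves of a surface of type I are disjoint. Hence $\ell\mapsto m\cdot\ell$ defines a character $\kappa$ of $K$. It vanishes on the crosscaps of the $X_i$. By Step 1, it vanishes on the crosscaps of the dihedral $M_i$, whose monodromies are conjugate to these in $K$. It follows that $\kappa$ is admissible, and that $m$ is homologous to a sum of meridians of the normal form.

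Apply Lemma~\ref{test}(1) to $d_i=[X_i]-[M_i]$. The special summands contribute zero, since $w_2$ vanishes on a crosscap over a reflection. An ordinary summand contributes the value of $\lambda_i\circ\rho$ on its component of the class of $m$. The total is $1$ for the $X_i$ and $0$ for the $M_i$, a contradiction.

\emph{Step 3: the sign of a cut system.} A \emph{cut system} is a finite family $\CC$ of disjoint trivial curves for $\rho'$, such that the image in $\bar K$ of each complementary piece is conjugate into a factor. Let $s(\CC)$ be the set of those elements of $\{x,zx\}$ which are conjugate in $H$ to the monodromy of a loop disjoint from $\CC$. We claim that $s(\CC)$ has exactly one element.

Let $K_j=S$ be the factor of the given rigid summand. The elements $x$ and $zx$ are not conjugate in $H$, since the centralizer of $\bar x$ in $\bar K$ is $\gen{\bar x}$. By Step 2, the system $\CC$ writes $\rho$ as a sum of handles and of conjugates of the capped-off pieces, all of which are $G$-surfaces. Apply Lemma~\ref{grushko} to this sum, and let $Y$ be the sum of the resulting non-central summands in $K_j$.

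By Step 1, every decomposition of $Y$ into blocks consists of two crosscaps $P(x_1),P(x_2)$ over reflections and at most one central crosscap. So $Y$ is a sum of conjugates of pieces, and some piece contains a crosscap with monodromy conjugate to $x$ or $zx$. Thus $s(\CC)\neq\emptyset$. Lemma~\ref{test}(1), for the character $K\to K_j\to\F$, gives
\[ \lambda_j(x_1)+\lambda_j(x_2)=\lambda_j(x)+\lambda_j(x')=0 . \]
Hence $x_1x_2$ has order three, and $z\notin\Im Y$. Therefore all orientation-reversing elements of $\Im Y$ over reflections are conjugate. Every piece containing a conjugate of $x$ or $zx$ in its image has been conjugated into $Y$. This proves the claim.

\emph{Step 4.} If two cut systems are disjoint, their union is a cut system, and $s(\CC\cup\CC')\subset s(\CC)\cap s(\CC')$. So $s(\CC)=s(\CC')$. Form a classifying space of $\bar K$ by attaching classifying spaces of the factors to the ends of a star. For a generic classifying map, the preimage of the midpoints of the edges is a cut system. A generic homotopy changes it by isotopies, births, deaths and band surgeries. As the preimage is two-sided, successive systems can be made disjoint. Hence $s$ is the same for all such maps.

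A simple closed curve with monodromy conjugate to $x$ or $zx$ is sent into the classifying space of $K_j$ by some such map, and so misses the corresponding cut system. Since $x$ is the monodromy of a simple closed curve, $zx$ is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gl}]
By Theorem~\ref{pgl}, two $G$-surfaces with the same invariants are lifts of one $G'$-surface. If their common image does not contain $z$, it maps isomorphically onto $K$, and the two lifts coincide. Otherwise they are full lifts. If $\bar K=\Gamma$, apply \eqref{w2} and Propositions~\ref{liftsfull} and~\ref{sporadic}. If $\bar K\neq\Gamma$, apply Lemma~\ref{test}(2) and Proposition~\ref{lifts}.

It remains to consider sign changes. They preserve the image, since a dihedral summand of order $4$ or $6$ has $z$ in its image. They preserve the class, since a rigid summand has class $2[P(x)]=[T(x)]=0$. By Proposition~\ref{signs}, they give $2^k$ inequivalent surfaces.
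\end{proof}

\section{Classification of $T^2$-bundles over closed surfaces}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $\mathrm{Diff}(T^2)$ is homotopy equivalent to $T^2\rtimes GL(2;\Z)$. Hence bundles with a marked fiber, up to isomorphisms covering the identity, correspond bijectively to pairs consisting of a monodromy and a class in $H^2(\Sigma;\Z^2)$ with the associated local coefficients \cite[Chapter 5]{Hi}. Poincar\'e duality identifies this group with the coinvariants of $\Im X$ in $\Z^2$. The identification is natural for diffeomorphisms preserving the base point and the local orientation. Changing the marking and the local orientation replaces $(X,e)$ by $(X^g,ge)$ with $g\in G$.

Thus $\xi_1\cong\xi_2$ if and only if $X_1\cong X_2^g$ and $e_1=ge_2$ for some $g\in G$. Parts (1) and (2) now follow from Theorem~\ref{gl}. For a surface of type II, the image contains $z$ and $t$, so the coinvariants vanish. Part (3) follows from Proposition~\ref{sporadic}.
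\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{cor}]
Every exceptional surface contains a crosscap with monodromy of determinant $-1$. This gives (1).

For (2), adding $T(1)$ preserves the image, the class and the Euler class, so it suffices to show that $X\cs T(1)$ is never exceptional. It is not of type I, because its normal form has $n(M_0)\geq2$. It is not of type II, because a surface with $n(X)=1$ has finite image.

For (3), the group of the fiber is the unique maximal abelian normal subgroup of the fundamental group of the total space. So an isomorphism of fundamental groups is an isomorphism of extensions, and the extension determines the bundle \cite[Chapter 5]{Hi}.
\end{proof}

\begin{example}
Put $g=atata$. Then $S$ and $gSg^{-1}$ generate their free product. Indeed, the path of six edges between their fixed vertices satisfies (F1) and (F2), with vertex groups of orders $6,2,2,1,2,2,6$. Consider
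\[ X_\pm=P(\pm b\omega)\cs P(\pm tb\omega)\cs\bigl(P(b\omega)\cs P(-tb\omega)\bigr)^g . \]
These surfaces are of type I and differ by a sign change. They define two bundles, with zero Euler class, over the non-orientable surface of genus four. The total spaces are orientable, since $\delta=0$.

The elements $x\in\RR(X_\pm)$ with $zx\notin\RR(X_\pm)$ are exactly the conjugates of $\pm b\omega$ in $H=\Im X_\pm$. So if the bundles were isomorphic, some element of $G$ normalizing $H$ would conjugate $b$ to $-b$. Such an element lies over $a\gen b$. Then $\bar H$ would contain $aSa$ as well as $S$, which is impossible in $S*gSg^{-1}$. The total spaces are therefore not homotopy equivalent, but they become diffeomorphic after one fiber connected sum with $T^4$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{decomp}]
Decompose the $G'$-surface into blocks by Proposition~\ref{blocks}. An even number of them have boundary monodromy $z$. Grouping these in pairs writes the $G$-surface as a sum of $G$-surfaces with $n\leq4$. The Euler class is represented by a cocycle supported in a disk, so it can be placed in one summand.

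For the second assertion, put $g=tat$. The path between the fixed vertices of $D$ and $gDg^{-1}$, with vertex groups of orders $4,2,1,2,4$, shows that these groups generate $D*D$. The surface $Q\cs Q^g$ has a lift to $G$, which defines a bundle over the orientable surface of genus $2$. Since $Q$ itself has no lift, Proposition~\ref{blocks} shows that every $G$-torus has cyclic image in $\Gamma$. But $D*D$ cannot be generated by two elements.
\end{proof}

\end{document}
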